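\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\mathbb Z}
\newcommand{\Net}{\mathbb N}
\newcommand{\eInt}{\bar{\mathbb Z}}
\newcommand{\tM}{\mathcal M}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\pSkip}{\vskip 1.5mm \noindent}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Decision Problems for Small Tropical Matrices]
{Decision Problems in the Monoids of Two-by-Two \\
and Three-by-Three Tropical Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


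\keywords{Tropical (Max-Plus) Matrix Algebra, Weighted Automata,
Undecidability, Counter Machine, Bicyclic Monoid}

\begin{abstract}
We show that the comparison of max-plus automata is \PSPACE-complete
for two states and undecidable for three. This closes the gap, from
$2$ to $552$ states, left open by Daviaud, Guillon and Merlet. The
same threshold holds for membership in a finitely generated semigroup
of tropical matrices and for the sign of the joint spectral radius.
The proofs extend the tropical representation of the bicyclic monoid,
due to Izhakian and Margolis, to machines with $n-1$ counters and $n!$
states, which we represent by $n \times n$ matrices.
\end{abstract}

\maketitle

\section*{Introduction}

Questions about products of matrices tend to become undecidable as the
size of the matrices grows, and one would like to know at which size
this happens. Over the ring of integers, Paterson \cite{Paterson}
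showed that membership in a finitely generated semigroup is
undecidable already for $3 \times 3$ matrices.

We consider the tropical semiring $\eInt = \Int \cup \{-\infty\}$,
whose operations are
$$ a \oplus b = \max\{a,b\}, \qquad a \odot b = a+b. $$
A finite family in the monoid $M_n(\eInt)$, together with a row vector
and a column vector, is a max-plus automaton with $n$ states. It
assigns a value $f(w) \in \eInt$ to each word $w$. Krob \cite{Krob}
deduced from Hilbert's tenth problem that neither $f \leq g$ nor
$f = g$ is decidable for such automata. From this, Gaubert and Katz
\cite{GK} derived the undecidability of membership in semigroups of
tropical matrices. Almagor, Boker and Kupferman \cite{ABK} gave
another proof of Krob's theorem, using two-counter machines.

Daviaud, Guillon and Merlet \cite{DGM} proved that comparison remains
undecidable for automata with at most $553$ states, and that the joint
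spectral radius of tropical matrices is not computable. They asked
what happens between $2$ and $552$ states. Even the case of two states
was left open; this class was studied through its identities in
\cite{DJ}. The closest later result that we know is due to Daviaud and
Ryzhikov \cite{DR}, who proved that universality is undecidable for
cost register automata with three registers. Those automata have a
finite control in addition to their registers, and its size multiplies
the size of the corresponding matrices.

We answer the question of \cite{DGM}. The four problems named below
are defined in Subsection \ref{sec:problems}.
\pSkip
\textbf{Theorem \ref{thm:three}:} \emph{For each $n \geq 3$ the
comparison, positivity, membership and spectral radius problems are
undecidable in $M_n(\eInt)$.}
\pSkip
\textbf{Theorem \ref{thm:two}:} \emph{In $M_2(\eInt)$ these four
problems are \PSPACE-complete.}
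\pSkip
The alphabet in the first theorem is fixed, but large. The bound $553$
is also improved for the smallest alphabets: $116$ states suffice over
two letters, and $24$ over six (Theorem \ref{thm:letters}). For the
equality $f=g$ we obtain decidability with two states and
undecidability with four, and we do not settle the case of three.

The idea comes from Izhakian and Margolis \cite{IM}. They analyse
products of tropical matrices by discarding inessential monomials, and
they represent the bicyclic monoid, which is the monoid of a single
counter, faithfully by $2 \times 2$ matrices. In their matrices the
diagonal shifts the counter, while the off-diagonal monomial is
inessential exactly when the shift is legal. We do the same with the
$n-1$ differences between the sorted coordinates of a vector, and we
use the \emph{order} of the coordinates to store a state. An illegal
step raises the sum of the coordinates, and no later step can lower
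it. Penalizing illegal steps is also the principle of \cite{ABK}, and
states are traded for extra coordinates in \cite{HP}. Here neither the
penalty nor the states require an extra coordinate. For $n=3$ this
gives two counters and six states, which is enough for undecidability.
For $n=2$ there is a converse: after inessential monomials are
discarded, arbitrary matrices act as a one-counter system.

\section{Tropical Matrices and Automata}

We first fix the notation and state the problems. Throughout,
$\Net = \{0,1,2,\dots\}$, and integers in the input of a problem are
written in binary.

\subsection{Tropical matrices}

Products of matrices and vectors are tropical, whereas arithmetic on
numbers is written in the usual notation. Thus $A \in M_n(\eInt)$ acts
on a row vector $x$ by
$$ (xA)_j = \max_i \, (x_i + A_{ij}). $$
Each coordinate of $xA$ is a tropical polynomial with monomials
$x_i + A_{ij}$. Adapting the terminology of \cite{IM}, we call a
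monomial \textbf{inessential at} $x$ if deleting it does not change
the value at $x$. For $\lambda \in \Int$, we write $x + \lambda$ and
$A + \lambda$ for the result of adding $\lambda$ to every entry. The
map $x \mapsto xA$ preserves the coordinatewise order, and
$(x+\lambda)A = xA + \lambda$.

The largest entry of $A$ is denoted by $\|A\|$, so that
$\|AB\| \leq \|A\| + \|B\|$. The \textbf{joint spectral radius} of a
finite nonempty set $\Gamma \subset M_n(\eInt)$, in the sense of
\cite{DGM}, is
$$ \rho(\Gamma) = \inf \Big\{ \frac{\|A_1 \cdots A_k\|}{k} \ : \
   k \geq 1, \ A_1, \dots, A_k \in \Gamma \Big\}. $$
The \textbf{support} of a matrix is the set of positions of its finite
entries. The support of a product is determined by the supports of its
factors.

For $x \in \Int^n$ put $\sigma(x) = x_1 + \dots + x_n$.

\begin{lemma}\label{lem:mean}
If $x,y \in \Int^n$ and $\sigma(x) \geq \sigma(y)$, then either $x=y$
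or $\max_i (x_i - y_i) \geq 1$.
\end{lemma}

\begin{proof}
If the maximum is at most $0$, the numbers $x_i - y_i$ are nonpositive
and have a nonnegative sum, so they all vanish.
\end{proof}

\subsection{Max-plus automata}\label{sec:problems}

A \textbf{max-plus automaton} with $n$ states over a finite alphabet
$\Sigma$ consists of a row vector $\alpha \in \eInt^n$, a monoid
morphism $\mu : \Sigma^* \to M_n(\eInt)$, and a column vector
$\beta \in \eInt^n$. It computes the function
$w \mapsto \alpha \mu(w) \beta$. For a fixed $n$ we consider the
following problems in $M_n(\eInt)$.
\begin{enumerate}
\item \textbf{Comparison.} Given automata with at most $n$ states
computing $f$ and $g$, is $f(w) \leq g(w)$ for all $w$?
\item \textbf{Positivity.} Given such an automaton computing $g$, is
$g(w) \geq 0$ for all $w$?
\item \textbf{Membership.} Given a finite set
$\Gamma \subset M_n(\eInt)$ and a matrix $M$, does $M$ lie in the
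semigroup generated by $\Gamma$?
\item \textbf{Spectral radius.} Given $\Gamma$, is $\rho(\Gamma) < 0$?
\end{enumerate}

\begin{remark}\label{rmk:easy}
Positivity is a special case of comparison, since the constant $0$ is
computed with one state. The inequality $\rho(\Gamma) \geq 0$ is
positivity for the automaton with matrices $\Gamma$ and with all
entries of $\alpha$ and $\beta$ equal to $0$. Padding with $-\infty$
reduces each problem in $M_n(\eInt)$ to the same problem in
$M_{n+1}(\eInt)$.
\end{remark}

\subsection{Counter machines}

\begin{definition}\label{def:machine}
A \textbf{machine} with $d \geq 1$ counters consists of a finite set
$Q$ of states and a finite set of \textbf{moves} $m = (p,I,\delta,q)$.
Here $p,q \in Q$, $\delta \in \Int^d$, and
$$ I =\{u \in \Net^d : a_k \leq u_k \leq b_k \text{ for all } k\}, $$
where $a_k \in \Net$, $b_k \in \Net \cup \{\infty\}$, $a_k \leq b_k$
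and $a_k + \delta_k \geq 0$. A \textbf{configuration} is an element of
$Q \times \Net^d$. The move $m$ is the partial map
$$ (p,u) \longmapsto (p,u) \cdot m = (q,u+\delta), \qquad u \in I. $$
A configuration $e$ is \textbf{reachable} from $s$ if $s \cdot w = e$
for some word $w$ in the moves.
\end{definition}

A move may therefore compare each counter with any constant, and not
only with zero.

\section{Counter Machines in $M_n(\eInt)$}

In this section we represent a machine with $n-1$ counters and at most
$n!$ states by matrices in $M_n(\eInt)$.

\subsection{The bicyclic monoid as a counter}

The construction is modelled on the following case.

\begin{example}
The representation of the bicyclic monoid in \cite{IM} is generated by
$$ A = \begin{pmatrix} -1 & 1 \\ -\infty & 1 \end{pmatrix}, \qquad
   B = \begin{pmatrix} 1 & 1 \\ -\infty & -1 \end{pmatrix}. $$
Put $x_u = (-u,u)$ for $u \in \Net$. Then $x_u A = x_{u+1}$, and
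$$ x_u B = \big(1-u, \ \max\{1-u, \, u-1\}\big). $$
For $u \geq 1$ the off-diagonal monomial is inessential, and
$x_u B = x_{u-1}$. For $u=0$ we get $x_0 B = (1,1)$. So an attempt to
decrease an empty counter raises $\sigma$ from $0$ to $2$.
\end{example}

\subsection{A tropical representation of a machine}

Let $\tM$ be a machine with $d = n-1$ counters and at most $n!$
states. We identify its states with distinct permutations of
$\{1,\dots,n\}$.

For $u \in \Int^d$ define $z(u) \in \Int^n$ by
$$ z_k(u) = n \sum_{i=k}^{d} (u_i+1) - \sum_{i=1}^{d} i\,(u_i+1),
   \qquad 1 \leq k \leq n. $$
This is the unique vector for which
\begin{equation}\label{eq:z}
\sigma(z(u)) = 0, \qquad z_k(u) - z_{k+1}(u) = n(u_k+1) \quad
(1 \leq k \leq d).
\end{equation}
The \textbf{code} of a configuration $c = (p,u)$ is the vector
$[c] \in \Int^n$ given by
$$ [c]_{p(k)} = z_k(u), \qquad 1 \leq k \leq n. $$
Since $u \in \Net^d$, the coordinates of $z(u)$ strictly decrease.
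Sorting $[c]$ thus recovers $p$, and then $u$. Hence distinct
configurations have distinct codes.

Let $m = (p,I,\delta,q)$ be a move, with bounds $a_k,b_k$. As $z$ is
an affine map, the vector $t = z(u+\delta) - z(u)$ does not depend on
$u$, and $\sigma(t)=0$. Let $G \in M_n(\eInt)$ be the tridiagonal
matrix with diagonal entries $0$ and
$$ G_{k+1,k} = n(a_k+1), \qquad G_{k,k+1} = -n(b_k+1)
   \qquad (1 \leq k \leq d). $$
Its other entries are $-\infty$, and so is $G_{k,k+1}$ when
$b_k = \infty$. We represent $m$ by the matrix $A_m$ with entries
\begin{equation}\label{eq:Am}
(A_m)_{p(k),\,q(l)} = G_{kl} + t_l .
\end{equation}
For a word $w = m_1 \cdots m_r$ we write
$A_w = A_{m_1} \cdots A_{m_r}$.

\begin{lemma}\label{lem:step}
Let $m$ be a move and let $c$ be a configuration.
\begin{enumerate}
\item If $x \in \Int^n$, then $xA_m \in \Int^n$ and
$\sigma(xA_m) \geq \sigma(x)$.
\item If $c \cdot m$ is defined, then $[c]A_m = [c \cdot m]$.
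\item If $c \cdot m$ is undefined, then $\sigma([c]A_m) > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x \in \Int^n$, put $y_k = x_{p(k)}$. By \eqref{eq:Am},
\begin{equation}\label{eq:act}
(xA_m)_{q(k)} = (yG)_k + t_k \ \geq \ y_k + t_k .
\end{equation}
Summing over $k$ gives (i).

Now let $x = [c]$. The coordinates of $y$ have sum $0$ and their
differences are multiples of $n$. By \eqref{eq:z}, $y = z(u)$ for a
unique $u \in \Int^d$.

We claim that $c \cdot m$ is defined if and only if $u \in I$. If it
is defined, then $c = (p,u')$ with $u' \in I$, so $y = z(u')$ and
$u = u'$. Conversely, if $u \in I$, then $(p,u)$ is a configuration
with code $x$. Hence $c = (p,u)$, and $m$ applies to $c$.

From \eqref{eq:z} we get
$$ y_{k+1} + G_{k+1,k} = y_k + n(a_k - u_k), \qquad
   y_{k-1} + G_{k-1,k} = y_k + n(u_{k-1} - b_{k-1}). $$
Therefore
$$ (yG)_k = y_k + n \max\{0, \ a_k - u_k, \ u_{k-1} - b_{k-1}\}, $$
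where the second term of the maximum is omitted for $k=n$ and the
third for $k=1$. If $u \in I$, all the off-diagonal monomials are
inessential. Then \eqref{eq:act} reads
$(xA_m)_{q(k)} = z_k(u+\delta)$, which is (ii). If $u \notin I$, the
inequality in \eqref{eq:act} is strict for some $k$, which gives
(iii).
\end{proof}

\begin{proposition}\label{prop:run}
Let $s,e$ be configurations and let $w$ be a word in the moves. Then
$\sigma([s]A_w) \geq 0$. Moreover, $[s]A_w = [e]$ if and only if
$s \cdot w = e$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:step}. If $s \cdot w$ is defined, then
$[s]A_w = [s \cdot w]$ by (ii), and distinct configurations have
distinct codes. Otherwise $\sigma$ becomes positive at the first
illegal move by (iii), and it stays positive by (i). In that case
$[s]A_w$ is not a code.
\end{proof}

\subsection{Reachability}

For configurations $c,c'$ let $R(c,c')$ be the matrix with entries
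$[c']_j - [c]_i$. It acts by
\begin{equation}\label{eq:R}
x R(c,c') = [c'] + \max_i \,(x_i - [c]_i).
\end{equation}

\begin{theorem}\label{thm:reduction}
Let $\tM$ have $n-1$ counters and at most $n!$ states, and let $s,e$
be configurations. Let $g$ be the function computed by the automaton
with $n$ states
$$ \alpha = [s], \qquad \mu(m) = A_m, \qquad \beta_i = -[e]_i - 1. $$
The following are equivalent.
\begin{enumerate}
\item The configuration $e$ is reachable from $s$.
\item There is a word $w$ with $g(w) < 0$.
\item The matrix $R(s,e)$ lies in the semigroup generated by $R(e,e)$
and the $A_m$.
\item $\rho(\Gamma) < 0$, where $\Gamma$ consists of $H = R(e,s) - 1$
and the $A_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $g(w) = \max_i (([s]A_w)_i - [e]_i) - 1$. By Proposition
\ref{prop:run} and Lemma \ref{lem:mean},
\begin{equation}\label{eq:g}
g(w) = -1 \ \text{ if } s \cdot w = e, \qquad
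g(w) \geq 0 \ \text{ otherwise.}
\end{equation}
Thus (i) and (ii) are equivalent.

\pSkip
(i) $\Rightarrow$ (iii). Suppose that $c \cdot m = c'$. Since
$[c]A_m = [c']$, we have
$$ (A_m)_{ij} - [c']_j \leq -[c]_i \quad \text{for all } i,j. $$
By \eqref{eq:Am}, equality holds for $(i,j) = (p(k),q(k))$, and so it
holds somewhere in each row. Hence $A_m R(c',e) = R(c,e)$. By
induction, $s \cdot w = e$ implies $A_w R(e,e) = R(s,e)$.

\pSkip
(iii) $\Rightarrow$ (i). Write $R(s,e)$ as a product of generators,
and apply the factors in turn to $[s]$. The last vector is
$[s]R(s,e) = [e]$. No factor lowers $\sigma$, by Lemma
\ref{lem:step}(i) and because $xR(e,e) \geq x$. So $\sigma$ vanishes
on all the intermediate vectors. If the product is some $A_w$, then
$s \cdot w = e$ by Proposition \ref{prop:run}. Otherwise it begins
with $A_w R(e,e)$, where $w$ may be empty. By \eqref{eq:R},
$$ 0 = \sigma([s]A_w R(e,e)) = n\,(g(w)+1), $$
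and $s \cdot w = e$ by \eqref{eq:g}.

\pSkip
(i) $\Leftrightarrow$ (iv). By \eqref{eq:R}, every word $w$ satisfies
\begin{equation}\label{eq:H}
[s]A_w H = [s] + g(w).
\end{equation}
If $s \cdot w = e$, then $[s](A_wH)^k = [s] - k$. The $(i,j)$ entry of
$(A_wH)^k$ is therefore at most $[s]_j - [s]_i - k$. For large $k$ all
these entries are negative, so $\rho(\Gamma) < 0$.

If $e$ is not reachable, then $g \geq 0$. Any product $P$ of members
of $\Gamma$ has the form $A_{w_1}H \cdots A_{w_r}H A_{w_{r+1}}$, with
$r \geq 0$ and possibly empty words $w_i$. By \eqref{eq:H} and
Proposition \ref{prop:run}, $\sigma([s]P) \geq 0$. Some coordinate of
$[s]P$ is thus nonnegative, whence $\|P\| \geq -\max_i [s]_i$. The
same bound applies to $P^k$, so
$$ k\|P\| \geq \|P^k\| \geq -\max_i [s]_i
   \quad \text{for all } k \geq 1. $$
It follows that $\|P\| \geq 0$, and so $\rho(\Gamma) \geq 0$.
\end{proof}

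\section{Undecidability in $M_3(\eInt)$}

For $n=3$, Theorem \ref{thm:reduction} allows two counters and six
states. We show that such a machine can run a program of any length.

\subsection{A machine with six states}

A \textbf{program} has labels $0,\dots,L-1$ and operates on one
positive integer $N$. It starts at the label $0$, and it has a halting
label $h$, which carries no instruction. Every other label carries one
instruction of one of the following types, where $p \in \{2,3\}$:
\begin{enumerate}
\item[(M)] multiply $N$ by $p$ and go to $\ell'$;
\item[(T)] if $p$ divides $N$, divide $N$ by $p$ and go to $\ell'$,
and otherwise go to $\ell''$.
\end{enumerate}
With $N = 2^i3^j$, this is a Minsky machine with counters $i$ and $j$.
By Minsky's theorem \cite[Chapter 14]{Minsky}, there is a fixed
program for which it is undecidable whether it halts on a given input
$N = 2^i3^j$. We append two loops that divide out all the factors $2$
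and $3$, so that on these inputs it can halt only with $N=1$.

\begin{proposition}\label{prop:six}
There are a machine with two counters and six states, and a
configuration $e$, such that it is undecidable whether $e$ is
reachable from a given configuration $s$.
\end{proposition}

\begin{proof}
Take the program above. Put $r(\ell) = p$ if $\ell$ carries an
instruction (T) with the prime $p$, and $r(\ell) = 1$ otherwise. The
machine has counters $(u,v)$ and states $D_1,D_2,D_3,U_1,U_2,U_3$. The
current label will be the residue of $v$ modulo $L$. There are three
kinds of moves.

\pSkip
\emph{Loops}, for $r = 1,2,3$:
$$ \begin{array}{lll}
D_r \to D_r & \text{if } u \geq rL, & \text{adding } (-rL, \, L); \\
U_r \to U_r & \text{if } v \geq L,  & \text{adding } (rL, \, -L).
\end{array} $$
\emph{Turns}, for $p = 2,3$, which do not change the counters:
$$ \begin{array}{ll}
D_1 \to U_p & \text{if } u = 0; \\
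D_p \to U_1 & \text{if } u = 0; \\
D_p \to U_p & \text{if } 1 \leq u \leq pL-1.
\end{array} $$
\emph{Exits}, for each label $\ell \neq h$, according to its
instruction:
$$ \begin{array}{llll}
\text{(M)} & U_p \to D_{r(\ell')}  & \text{if } v = \ell, &
   \text{adding } (0, \, \ell' - \ell); \\
\text{(T)} & U_1 \to D_{r(\ell')}  & \text{if } v = \ell, &
   \text{adding } (0, \, \ell' - \ell); \\
           & U_p \to D_{r(\ell'')} & \text{if } v = \ell, &
   \text{adding } (0, \, \ell'' - \ell).
\end{array} $$

Write $\langle \ell,N \rangle$ for the configuration
$(D_{r(\ell)}, (LN,\ell))$, and call such configurations
\emph{principal}. We follow all the runs from
$\langle \ell,N \rangle$. Let $r = r(\ell)$ and write $N = rk + j$
with $0 \leq j < r$.

While $u \geq rL$, only the loop at $D_r$ applies. It is taken exactly
$k$ times, and the counters become $(Lj, \, Lk+\ell)$. The next move
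is a turn, to some state $U_{r'}$. While $v \geq L$, only the loop at
$U_{r'}$ applies. It too is taken exactly $k$ times, and the counters
become
$$ \big(L(r'k + j), \ \ell\big). $$
Now only an exit belonging to $\ell$ can apply. There are four cases.
\begin{enumerate}
\item If $\ell$ carries (M), then $k=N$, $j=0$ and $r' \in \{2,3\}$.
The run stops if $r' \neq p$. If $r' = p$, it passes to
$\langle \ell', pN \rangle$.
\item If $\ell$ carries (T) and $j=0$, then $r'=1$, and the run passes
to $\langle \ell', N/p \rangle$.
\item If $\ell$ carries (T) and $j>0$, then $r'=p$, and the run passes
to $\langle \ell'', N \rangle$.
\item If $\ell = h$, the run stops.
\end{enumerate}
Each intermediate configuration has a state $U_{r'}$ or has
$v \geq L$, so it is not principal. Hence the principal configurations
reachable from $s = \langle 0,N \rangle$ are exactly those in the
computation of the program on $N$. In particular, for $N = 2^i3^j$,
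the configuration $e = \langle h,1 \rangle$ is reachable if and only
if the program halts.
\end{proof}

\begin{theorem}\label{thm:three}
For each $n \geq 3$ the comparison, positivity, membership and
spectral radius problems are undecidable in $M_n(\eInt)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:reduction}, with $n=3$, to the machine of
Proposition \ref{prop:six}. Then use Remark \ref{rmk:easy}.
\end{proof}

Only $s$ varies in this reduction, so we have proved somewhat more.

\begin{corollary}
There is a fixed finitely generated subsemigroup of $M_3(\eInt)$ in
which membership is undecidable. Positivity in $M_3(\eInt)$ is
undecidable for a fixed choice of $\Sigma$, $\mu$ and $\beta$, with
$\alpha \in \Int^3$ as the only input.
\end{corollary}

\subsection{Small alphabets}

The alphabet above is the set of moves, and its size depends on the
program. If we allow a third counter and let the moves depend on the
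input, thirty moves suffice.

An instance of the Post correspondence problem is a list of pairs
$(\xi_i,\eta_i)$ of words over $\{1,2\}$. It is solvable if some
nonempty word equals both $\xi_{i_1} \cdots \xi_{i_k}$ and
$\eta_{i_1} \cdots \eta_{i_k}$ for some indices $i_1,\dots,i_k$. Neary
\cite{Neary} proved that solvability is undecidable for lists of five
pairs.

\begin{theorem}\label{thm:letters}
Positivity, and hence comparison, is undecidable for automata with
$4$ states over $30$ letters, with $24$ states over $6$ letters, and
with $116$ states over $2$ letters.
\end{theorem}

\begin{proof}
Take an instance with five pairs. Read words over $\{1,2\}$ as numbers
in base $3$; distinct words have distinct values, and the empty word
has the value $0$. Appending $\xi_i$ acts on values by
$X \mapsto a_iX + b_i$, and appending $\eta_i$ acts by
$Y \mapsto c_iY + d_i$, for suitable $a_i,b_i,c_i,d_i \in \Net$.

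We define a machine with counters $(u_1,u_2,u_3)$ and the $13$ states
in the table, where $1 \leq i \leq 5$. Each state has one loop, which
applies when the counter that it decreases is positive. The other
moves leave the counters unchanged unless stated otherwise.
$$ \begin{array}{c|c|l}
\text{state} & \text{its loop adds} & \text{other moves} \\ \hline
P    & (-1,0,1)   & \text{to } P' \text{ if } u_1 = 0; \quad
                    \text{to } F \text{ if } u_3 = 0 \\
P'   & (1,-1,0)   & \text{to each } Q_i \text{ if } u_2 = 0 \\
Q_i  & (-1,c_i,0) & \text{to } Q_i' \text{ if } u_1 = 0 \\
Q_i' & (a_i,0,-1) & \text{to } P \text{ if } u_3 = 0,
                    \text{ adding } (b_i,d_i,0) \\
F    & (-1,-1,0)  & \text{none}
\end{array} $$
There are $13$ loops and $17$ other moves. From $(P;X,Y,0)$, a run
either passes at once to $F$, or proceeds, for some $i$, through
$$ (P';0,Y,X), \quad (Q_i;Y,0,X), \quad (Q_i';0,c_iY,X), \quad
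   (P;a_iX+b_i,\,c_iY+d_i,\,0). $$
Hence $e = (F;1,1,0)$ is reachable from $s = (P;0,0,0)$ if and only if
the instance is solvable. Since $13 \leq 4!$, Theorem
\ref{thm:reduction} gives the first assertion.

For the other two assertions we encode the moves by a prefix code.
Take a rooted tree with $\nu$ internal vertices, each having $k$
children, indexed by the letters of a new alphabet. It has
$1 + \nu(k-1)$ leaves. This number is at least $30$ for
$(k,\nu) = (6,6)$ and for $(k,\nu) = (2,29)$. Label the leaves by
moves, using every move.

The new automaton has a block of four states for each internal vertex.
Its initial vector is $[s]$ on the root block and $-\infty$ elsewhere.
Its final vector is the vector $\beta$ of Theorem \ref{thm:reduction}
on the root block, and $0$ elsewhere. If a letter leads from a vertex
to an internal child, it sends the block of the vertex to that of the
child by the tropical identity matrix. If it leads to a leaf labelled
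$m$, it sends this block to the root block by $A_m$. All the other
entries are $-\infty$.

Each word is uniquely a sequence of paths from the root to leaves,
spelling a word $w$ in the moves, followed by a path from the root to
an internal vertex. If the last path is empty, the value of the word
is $g(w)$. Otherwise it is the largest coordinate of $[s]A_w$, which
is nonnegative by Proposition \ref{prop:run}. Every $w$ occurs. So the
new automaton, which has $4\nu$ states, takes a negative value if and
only if $g$ does.
\end{proof}

\section{The Monoid $M_2(\eInt)$}

By Theorem \ref{thm:reduction}, matrices of size two can simulate one
counter. We now show that one counter can simulate them, provided that
its steps carry weights.

\subsection{One-counter systems}

A \textbf{one-counter automaton} is a nondeterministic finite
automaton with a counter in $\Net$. A transition may test whether the
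counter is zero, and it changes the counter by $-1$, $0$ or $1$. An
accepting run leads from the initial state to a final state, with the
counter zero at both ends. The \textbf{Parikh image} of a language is
the set of the vectors that count the letters in its words. A set of
integer vectors is \textbf{semilinear} if it is a finite union of sets
$b + \Net p_1 + \dots + \Net p_k$. We use three known facts.
\begin{enumerate}
\item[(a)] The language of a one-counter automaton is context-free, so
its Parikh image is semilinear and can be computed \cite{Parikh}.
\item[(b)] Over a fixed alphabet, a one-counter automaton with $N$
states has the same Parikh image as a nondeterministic finite
automaton whose number of states is polynomial in $N$ \cite{Atig}.
\item[(c)] A one-counter automaton with $N$ states that accepts some
word accepts one of length $O(N^2)$ \cite{Chistikov}.
\end{enumerate}
Fact (a) is enough for decidability. The other two give the bound on
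the complexity.

A \textbf{system} is a one-counter automaton in which each transition
carries exactly one of the four labels $+,-,\bullet,\circ$. The
\textbf{weight} of a run is the number of its labels $+$ minus the
number of its labels $-$.

\begin{lemma}\label{lem:short}
If a system with $N$ states has an accepting run of weight zero, then
it has one whose length is bounded by a fixed polynomial in $N$.
\end{lemma}

\begin{proof}
The length and the weight of a run are determined by the numbers of
its labels of each kind. By (b), we may therefore replace the system
by a finite automaton with $N'$ states, where $N'$ is polynomial in
$N$. The words of weight zero that it accepts form the language of a
one-counter automaton with $O(N')$ states. The latter keeps the sign
of the current weight in its state, and the absolute value in its
counter. Now apply (c).
\end{proof}

\subsection{Following a vector}\label{sec:follow}

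Call a vector $x \in \eInt^2$ \textbf{null} if both of its coordinates
are $-\infty$. For any other vector, put
$$ \hgt(x) = \max\{x_1,x_2\}, \qquad
   \gap(x) = |x_1 - x_2| \in \Net \cup \{\infty\}. $$
Its \textbf{leading index} is the least $i$ with $x_i = \hgt(x)$.
These three data determine $x$.

\begin{lemma}\label{lem:gap}
Suppose that the finite entries of $A \in M_2(\eInt)$ lie in $[-K,K]$.
Let $x$ have leading index $i$ and gap $c$, where $2K < c < \infty$,
and let $i'$ be the other index. Then
\begin{equation}\label{eq:dominant}
(xA)_j = \begin{cases}
x_i + A_{ij} & \text{if } A_{ij} \neq -\infty, \\
x_{i'} + A_{i'j} & \text{otherwise.}
\end{cases}
\end{equation}
Consequently one of the following holds, and the choice depends only
on $A$ and $i$:
\begin{enumerate}
\item $xA$ is row $i$ of $A$ plus $\hgt(x)$;
\item $xA$ is row $i'$ of $A$ plus $\hgt(x) - c$;
\item for an ordering $j,j'$ of the two indices, $xA$ has leading
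index $j$, height $\hgt(x) + A_{ij}$, and finite gap
$c + A_{ij} - A_{i'j'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A_{ij}$ is finite, then
$x_{i'} + A_{i'j} \leq x_i - c + K < x_i + A_{ij}$. So the monomial
$x_{i'} + A_{i'j}$ is inessential, which proves \eqref{eq:dominant}.
If row $i$ is null, we are in case (ii). Suppose that it has exactly
one finite entry $A_{ij}$, and that $A_{i'j'}$ is finite. Then we are
in case (iii), because $c + A_{ij} - A_{i'j'} > 0$. In all the
remaining cases (i) holds.
\end{proof}

Let $\mu : \Sigma^* \to M_2(\eInt)$ be a morphism and let $\alpha$ be
a vector which is not null. Suppose that all the finite entries of
$\alpha$ and of the $\mu(a)$, $a \in \Sigma$, lie in $[-K,K]$, where
$K \geq 1$. Fix an integer $T \geq 2K$. We say that a run of a system
\textbf{holds} the vector $x$ if:
\begin{itemize}
\item its weight so far is $\hgt(x)$;
\item its state records the leading index of $x$, and whether
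$\gap(x)$ is infinite;
\item its counter is $\gap(x)$ if this is finite, and $0$ otherwise.
\end{itemize}
A system can add a known integer to its weight or to its counter in
unit steps, keeping the number of remaining steps in its state. Steps
that are to leave the weight unchanged carry the label $\circ$.

Our system first takes the steps needed to hold $\alpha$, and then
works in \textbf{rounds}. At the start of a round it holds some vector
$x$. It chooses a letter $a$, by a transition labelled $\bullet$. By
decreasing the counter at most $T+1$ times and restoring it, the
system finds out which of the following two cases occurs. In both, the
run is abandoned if $x\mu(a)$ is null.

\pSkip
\emph{The gap is infinite or at most $T$.} The system then knows
$x - \hgt(x)$. This determines the leading index and the gap of
$x\mu(a)$, as well as $\hgt(x\mu(a)) - \hgt(x)$. It updates its state,
counter and weight accordingly.

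\pSkip
\emph{The gap is finite and exceeds $T$.} We apply Lemma \ref{lem:gap}
to $A = \mu(a)$. In case (i) the system empties the counter by steps
labelled $\circ$. In case (ii) it empties the counter by steps
labelled $-$, which subtracts the gap from the weight. In either case
it then adds the height of the relevant row of $A$ to the weight, and
loads the leading index and the gap of that row. In case (iii) it adds
$A_{ij}$ to the weight, adds $A_{ij} - A_{i'j'}$ to the counter, and
records $j$.

\pSkip
At the end of the round the run holds $x\mu(a)$. By induction we
obtain the following.

\begin{proposition}\label{prop:follow}
The system can complete rounds whose letters spell $w$ if and only if
$\alpha\mu(w)$ is not null. After these rounds it holds
$\alpha\mu(w)$, and it has used the label $\bullet$ exactly $|w|$
times.
\end{proposition}

\begin{remark}\label{rmk:space}
A state of this system consists of a letter and a bounded number of
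integers of absolute value $O(T)$. Suppose that $T$ has polynomially
many bits in the size of the input. Then the states have names of
polynomial length, and the transitions can be recognized in polynomial
time. For any system with these two properties, the existence of an
accepting run of weight zero can be decided in polynomial space.
Indeed, by Lemma \ref{lem:short}, it suffices to guess a run of at
most exponential length, one step at a time. We store only its current
state, counter, weight and length. By Savitch's theorem, this question
and its negation are both in \PSPACE.
\end{remark}

\subsection{Decision problems in $M_2(\eInt)$}

In the next statement, only one of the two automata is restricted.

\begin{proposition}\label{prop:compare}
Given an automaton with any number of states computing $f$, and an
automaton with two states computing $g$, one can decide in polynomial
space whether $f \leq g$.
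\end{proposition}

\begin{proof}
Write $g(w) = \alpha\mu(w)\beta$. By the definition of the tropical
product, $f(w)$ is the largest weight of a path labelled $w$ in the
first automaton. Here a path uses finite entries only, and its weight
includes the entries of the initial and final vectors.

First check whether $f(w) \neq -\infty = g(w)$ for some $w$. This is a
reachability question in a graph whose vertices are the pairs formed
by a state of the first automaton and a possible support of
$\alpha\mu(w)$. If such a word exists, the answer is negative. If none
exists and $\alpha$ is null, the answer is positive. So assume that
none exists and that $\alpha$ is not null.

Take the system of Proposition \ref{prop:follow}, with $K$ also
bounding the finite entries of $\beta$ and with $T = 2K$. Let it guess
in addition a path of the first automaton with the same letters, and
subtract the weights along this path from its own weight. To finish,
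it performs one round with the matrix whose first column is $\beta$
and whose second column is null. It then empties the counter by steps
labelled $\circ$, takes $k \geq 1$ steps labelled $+$ for an arbitrary
$k$, and accepts.

The weights of the accepting runs are the numbers $g(w) - \omega + k$,
where $\omega$ is the weight of a path labelled $w$ and $k \geq 1$.
One of them is zero if and only if $g(w) < f(w)$ for some $w$. Remark
\ref{rmk:space} completes the proof.
\end{proof}

For membership we must follow a whole matrix. Its two rows would need
two counters, so we follow instead two vectors that stay at a bounded
distance from each other.

\begin{lemma}\label{lem:test}
Let $M,P \in M_2(\eInt)$ have the same support. Let $r$ be a positive
integer that exceeds the difference of any two finite entries of $M$,
and put $\alpha = (0,-r)$ and $\alpha' = (-r,0)$. If
$\alpha P = \alpha M$ and $\alpha' P = \alpha' M$, then $P = M$.
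\end{lemma}

\begin{proof}
Fix a column $j$. If it has at most one finite entry, the assertion
for this column follows from $(\alpha P)_j = (\alpha M)_j$. If it has
two, the hypothesis reads
$$ \max\{P_{1j}, \, P_{2j} - r\} = M_{1j}, \qquad
   \max\{P_{1j} - r, \, P_{2j}\} = M_{2j}. $$
The second equation gives $P_{2j} - r \leq M_{2j} - r < M_{1j}$. So
$P_{2j} - r$ is inessential in the first equation, and
$P_{1j} = M_{1j}$. By symmetry, $P_{2j} = M_{2j}$.
\end{proof}

\begin{proposition}\label{prop:member}
The membership problem in $M_2(\eInt)$ is in \PSPACE.
\end{proposition}

\begin{proof}
Write $\Gamma = \mu(\Sigma)$. If $M$ has empty support, the question
concerns only the $16$ possible supports and is answered directly.
Otherwise choose $r,\alpha,\alpha'$ as in Lemma \ref{lem:test}, with
$r$ least possible, and take the system of Proposition
\ref{prop:follow} with $T = 2K + 2r$.

Put $x = \alpha\mu(w)$ and $x' = \alpha'\mu(w)$. From
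$\alpha - r \leq \alpha' \leq \alpha + r$ we get
$$ x - r \ \leq \ x' \ \leq \ x + r. $$
So $x$ and $x'$ have the same support, and on this support the
\emph{offsets} $x'_j - x_j$ lie in $[-r,r]$. We store the offsets, and
the support of $\mu(w)$, in the state of the system.

These data can be updated in each round. This is clear for the
support. If $\gap(x)$ is infinite or at most $T$, the system knows
both $x - \hgt(x)$ and $x' - \hgt(x)$, which determine the new
offsets. Otherwise $x'$ has the same leading index as $x$, and its gap
is finite and exceeds $T - 2r = 2K$. Formula \eqref{eq:dominant} then
applies to both vectors, and it selects the same row for both. Each
new offset is therefore the old offset at the index of the selected
row.

After at least one round, the system may check that the stored support
is that of $M$, that the offsets are those of $\alpha' M$ relative to
$\alpha M$, and that the leading index and the gap are those of
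$\alpha M$. It checks a finite gap by counting down to zero, with
steps labelled $\circ$. It then subtracts $\hgt(\alpha M)$ from the
weight and accepts. By Lemma \ref{lem:test}, an accepting run of
weight zero exists if and only if $\mu(w) = M$ for some nonempty word
$w$. Now use Remark \ref{rmk:space}.
\end{proof}

\begin{theorem}\label{thm:two}
In $M_2(\eInt)$ the comparison, positivity, membership and spectral
radius problems are \PSPACE-complete.
\end{theorem}

\begin{proof}
They are in \PSPACE\ by Propositions \ref{prop:compare} and
\ref{prop:member} and Remark \ref{rmk:easy}.

Fearnley and Jurdzi\'nski \cite{FJ} proved that reachability in
bounded one-counter automata is \PSPACE-complete. In our terms, these
are machines with one counter, whose moves apply within a given range
$\{0,\dots,b\}$ and keep the counter in that range, all numbers being
written in binary. Number the states of such a machine $0,1,2,\dots$,
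and replace each configuration $(p,u)$ by the integer $p(b+1) + u$.
The move $(p,I,\delta,q)$ then applies on the interval $p(b+1) + I$,
and it adds $(q-p)(b+1) + \delta$. This gives an equivalent
reachability question for a machine with one counter and one state.
Theorem \ref{thm:reduction}, with $n=2$, reduces it in polynomial time
to membership, to the spectral radius problem, and to the negation of
positivity. Since \PSPACE\ is closed under complements, all four
problems are \PSPACE-hard.
\end{proof}

\begin{corollary}\label{cor:equal}
Equality of the functions computed by two max-plus automata is
decidable in polynomial space for automata with two states, and it is
undecidable for automata with at most four states.
\end{corollary}

\begin{proof}
For the first assertion, apply Proposition \ref{prop:compare} twice.
If $g$ is computed with three states, then $\max\{g,0\}$ is computed
with four, and the two functions are equal if and only if $g \geq 0$.
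So the second assertion follows from Theorem \ref{thm:three}.
\end{proof}

\begin{corollary}
The joint spectral radius of a finite nonempty set
$\Gamma \subset M_2(\eInt)$ is either $-\infty$ or a rational number,
and it can be computed exactly.
\end{corollary}

\begin{proof}
Write $\Gamma = \mu(\Sigma)$. If some product has empty support, which
is decidable, then $\rho(\Gamma) = -\infty$. Otherwise apply
Proposition \ref{prop:follow} with $\alpha = (0,0)$, so that
$\hgt(\alpha\mu(w)) = \|\mu(w)\|$. Allow the system, after at least
one round, to empty its counter by steps labelled $\circ$ and to
accept. By fact (a), the set
$$ \{ (|w|, \|\mu(w)\|) \ : \ w \in \Sigma^+ \} $$
is semilinear and can be computed.

Let $b + \Net p_1 + \dots + \Net p_k$ be one of its constituents, with
all $p_i \neq 0$. Its points $(l,y)$ satisfy $l \geq 1$ and
$|y| \leq Kl$, so each $p_i$ has a positive first coordinate. The
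ratio $y/l$ is thus a weighted mean of the corresponding ratios of
$b,p_1,\dots,p_k$. Each of these ratios is attained or is approached
along a ray $b + \Net p_i$, so the infimum is the least of them.
Taking the minimum over the constituents gives $\rho(\Gamma)$.
\end{proof}

\subsection{Remarks and Open Problems}

Adding a constant $C$ to all the finite entries of $\alpha$, $\beta$
and the $\mu(a)$ adds $C(|w|+2)$ to the value of $w$. Changing the
signs of all the entries exchanges maximum and minimum. The threshold
for comparison is therefore the same over
$(\Net \cup \{-\infty\},\max,+)$ and over
$(\Net \cup \{\infty\},\min,+)$.

Corollary \ref{cor:equal} leaves one case open: is equality decidable
for two automata with three states each? Our construction detects an
illegal step by comparison with a constant, and all three coordinates
are already needed for the machine.

It would also be interesting to find the least number of states for
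which positivity is undecidable over two letters. By Theorems
\ref{thm:letters} and \ref{thm:two}, it lies between $3$ and $116$.
Finally, we ask for the corresponding thresholds for upper triangular
matrices, where the permutations that carry the states of our machines
are not available.

\end{document}
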